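\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\cone}{\mathsf{Cone}}
\DeclareMathOperator{\Cok}{Cok}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\sse}{\subseteq}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
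\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\row}[2]{[\,{#1}\ \ {#2}\,]}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Exop}{\textup{(Ex2$^{\op}$)}}

\begin{document}
\setlength{\baselineskip}{15pt}

\title[A short proof of the bi-Serre classification]
{A short proof that bi-Serre subcategories classify exact dg structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogawa has shown that the exact dg structures on a connective additive idempotent complete dg category $\A$ correspond to the bi-Serre subcategories of a certain subcategory $\CC_2(\A)$ of $\tr(\A)$.
We give a short proof that starts from the axioms.
The main point is that a morphism of $H^0(\A)$ is a deflation exactly when the module it presents is effaceable, and this comes down to one factorization of a $1\times 2$ matrix.
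We use neither extriangulated categories nor a functorial totalization, and we quote no diagram lemma for exact dg categories.
The argument applies without change when $\A$ is only weakly idempotent complete.
\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Exact categories \cite{Qui73} and triangulated categories have a common generalization in the extriangulated categories of Nakaoka and Palu \cite{NP19}.
Chen's exact dg categories \cite{Che23,Che24a} enhance this notion, as pretriangulated dg categories enhance triangulated ones.
Their axioms look like Quillen's, but kernels, cokernels and pullbacks are taken up to homotopy.
Familiar diagram arguments therefore require some bookkeeping of higher homotopies.

A dg category may carry many exact structures, and one would like to list them.
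For an ordinary idempotent complete additive category, Enomoto \cite[Theorem~2.7]{Eno18} did so by passing from an exact structure to its category of Auslander defects.
Ogawa \cite[Theorem~2.12]{Oga26} recently extended this classification to dg categories.
The purpose of this article is to give a short proof of Ogawa's theorem, in the following form.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Suppose that $\A$ is a connective additive dg category which is idempotent complete, or just weakly idempotent complete.
Taking defects gives an isomorphism between the following posets:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the exact dg structures on $\A$;
\item the bi-Serre subcategories of $\CC_2(\A)\sse\tr(\A)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Oga26}, the only earlier one we know, works in the category of $3$-term complexes.
It constructs totalization as a dg functor compatible with duality, lifts morphisms of defects to morphisms of complexes, and passes through an auxiliary bijection.
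It also draws on the extriangulated structure of $H^0(\A)$ and the self-duality of the axioms \cite{Che24a}, on the Serre property of defects over an extriangulated category \cite{Eno21}, and on a series of diagram lemmas from \cite{Che24a,Che24b}.

We need none of these.
We work with one morphism $g$ of the ordinary category $\CA=H^0(\A)$ at a time, together with the module $N_g=\Cok\CA(-,g)$.
There are two main steps.
\begin{enumerate}
\item
If $N_g\in\CC_2(\A)$, then $g$ has a homotopy kernel, obtained by truncating its cocone (Proposition~\ref{prop:dictionary}).
This reduces the passage from (b) to (a) to two computations with elements of modules.
\item
In an exact dg structure, $g$ is a deflation if and only if $N_g$ is effaceable (Proposition~\ref{prop:criterion}).
The reason is the factorization
\[
\row{g}{gq}=\row{g}{\id}\circ(\id\oplus gq).
\]
The criterion shows both that the defects form a Serre subcategory and that they determine the exact structure.
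\end{enumerate}
The Serre property on the opposite side then follows by duality, without our having to know that inflations compose.
Morphisms of $3$-term complexes are used only to see that homotopy kernels and totalizations are unique up to isomorphism.

The ingredients have predecessors, and our contribution is the short route through them.
Step (1) is the dg form of \cite[Lemma~2.2]{Eno18}, proved differently in \cite[Lemma~2.3]{Oga26}, and we use it to verify the axioms as those papers do.
The two computations with modules also occur in Klapproth's classification of $n$-exact structures \cite{Kla24}, where deflations are likewise recognized by their cokernel modules.
The description of defects as the coherent effaceable modules is taken from \cite{Oga21} and \cite[\S2.2]{Eno21}.
The cancellation property behind step (2) is Quillen's ``obscure axiom'', of which a dg version is \cite[Proposition~4.11]{Che24a}.
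We prove it by adapting the classical matrix argument; see \cite[Appendix~A]{Kel90}, \cite[Propositions~2.16 and~7.6]{Buh10} and \cite[Lemma~A.2]{SS11}.

\medskip
\noindent
{\bf Notation and conventions.}
We fix a small dg category $\A$ over a commutative ring.
We assume that $\A$ is \emph{connective}, that is, $H^i\A(X,Y)=0$ for $i>0$, and that $\CA=H^0(\A)$ is additive and \emph{weakly idempotent complete}.
The last condition means that split epimorphisms have kernels, or equivalently that split monomorphisms have cokernels.
It holds if $\CA$ is idempotent complete.
All these assumptions pass to $\A^{\op}$.
Subcategories are full and closed under isomorphisms, and modules are right modules.

We regard $\CA$ as a subcategory of the derived category $\CD(\A)$ by the Yoneda embedding, and write $\Hom$ for morphisms in $\CD(\A)$.
Thus $\Hom(X,\Sigma^iM)=H^i(M)(X)$ for $X\in\CA$.
The triangulated subcategory generated by $\CA$ is denoted by $\tr(\A)$.
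We use three standard facts, none of which concerns exact structures.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1}
$\CD(\A)$ has a $t$-structure in which $\CD^{\leq0}$ and $\CD^{\geq0}$ consist of the objects with cohomology in degrees $\leq0$ and $\geq0$ respectively, and $H^0$ identifies its heart with $\Mod\CA$ \cite[Theorem~III.2.3]{BR07}.
We call the objects of the heart \emph{modules}.
Short exact sequences of modules correspond to triangles whose three terms are modules.
\item\label{F2}
$M\mapsto M^\vee=\RHom(M,-)|_{\A}$ is a duality of triangulated categories between $\tr(\A)$ and $\tr(\A^{\op})$.
It satisfies $M^{\vee\vee}\cong M$, and for $X\in\CA$ we have $X^\vee=X$ and $H^i(M^\vee)(X)=\Hom(M,\Sigma^iX)$; see \cite{Kel94}.
We put $M^\dagger=\Sigma^2M^\vee$, so that $M^{\dagger\dagger}\cong M$.
\item\label{F3}
A finitely generated module is \emph{coherent} if all its finitely generated submodules are finitely presented.
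The subcategory $\coh\CA$ of coherent modules is closed under kernels, cokernels and extensions in $\Mod\CA$ \cite[Proposition~2.7]{Eno21}.
The subobjects of an object of the abelian category $\coh\CA$ are thus its finitely generated submodules.
\end{enumerate}

\medskip
\noindent
{\bf Use of AI.}
This article was written by an AI system.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact dg categories and their defects}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Definitions and homotopy kernels}

We recall the definitions of \cite{Che24a} in the notation of \cite{Oga26}, and express them in terms of morphisms of $\CA$.

A \emph{$3$-term complex} $\xi=(A\xto{f}B\xto{g}C,h)$ consists of closed morphisms $f,g$ of degree $0$ and a morphism $h\colon A\to C$ of degree $-1$ with $dh=-gf$.
Two complexes $\xi,\xi'$ are \emph{isomorphic} if there are closed degree $0$ morphisms $r_0\colon A\to A'$, $r_1\colon B\to B'$, $r_2\colon C\to C'$, all invertible in $\CA$, and morphisms $s_1,s_2,t$ of degrees $-1,-1,-2$ with
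\begin{equation}\label{eq:iso}
ds_1=f'r_0-r_1f,\qquad
ds_2=g'r_1-r_2g,\qquad
dt=r_2h-h'r_0-s_2f-g's_1.
\end{equation}
This is isomorphism in Chen's category of $3$-term complexes \cite[Proposition~3.15]{Che24a}.
The \emph{opposite} of $\xi$ is the complex $\xi^{\op}=(C\xto{g^{\op}}B\xto{f^{\op}}A,h^{\op})$ in $\A^{\op}$.
Isomorphic complexes have isomorphic opposites, by means of $(r_2,r_1,r_0,-s_2,-s_1,-t)$.

For a closed degree $0$ morphism $g\colon B\to C$, put $V_g=\Sigma^{-1}\cone(g)$.
A degree $n$ element of $V_g(X)$ is a pair $(b,c)\in\A(X,B)^n\oplus\A(X,C)^{n-1}$, and $d(b,c)=(db,-dc-gb)$.
The projection to $B$ fits into a triangle
\begin{equation}\label{eq:cocone}
V_g\longrightarrow B\xto{\ g\ }C\longrightarrow\Sigma V_g.
\end{equation}
Completing $g$ to a $3$-term complex $\xi$ amounts to choosing a $0$-cycle $(f,h)$ of some $V_g(A)$, that is, a chain map $\varphi_\xi\colon A\to V_g$.
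The complex $\xi$ also gives a chain map $\psi_\xi=\row{-h}{g}\colon\cone(f)\to C$.

\begin{definition}
The complex $\xi$ is \emph{left exact} if $H^i(\varphi_\xi)$ is invertible for all $i\leq0$, and \emph{right exact} if $H^i(\psi_\xi^\vee)$ is invertible for all $i\leq0$.
It is a \emph{short exact sequence} if both conditions hold.
Its \emph{totalization} is $M_\xi=\cone(\psi_\xi)\in\tr(\A)$, also called its \emph{defect} when $\xi$ is short exact.
\end{definition}

Explicitly, $M_\xi=\Sigma^2A\oplus\Sigma B\oplus C$ with differential
$\begin{bsmallmatrix}d&0&0\\-f&d&0\\-h&g&d\end{bsmallmatrix}$.
Grouping the last two summands exhibits $M_\xi$ as the cone of $-\Sigma\varphi_\xi$, so there is a triangle
\begin{equation}\label{eq:tot}
A\xto{\ \varphi_\xi\ }V_g\longrightarrow\Sigma^{-1}M_\xi\longrightarrow\Sigma A.
\end{equation}
A degree $n$ map $\cone(f)\to X$ is a row $\row{c}{b}$, whose differential is $\row{dc-(-1)^nbf}{db}$.
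Hence $\row{c}{b}\mapsto(b,(-1)^{n+1}c)$ is an isomorphism $\cone(f)^\vee\cong V_{f^{\op}}$.
It sends $\row{-h}{g}$ to $(g,h)$, and so identifies $\psi_\xi^\vee$ with $\varphi_{\xi^{\op}}$.
Since $M_\xi^\vee\cong\Sigma^{-1}\cone(\psi_\xi^\vee)$, we obtain
\begin{equation}\label{eq:dual}
M_\xi^\dagger\cong M_{\xi^{\op}},
\qquad\text{and}\qquad
\xi\text{ is right exact}\iff\xi^{\op}\text{ is left exact}.
\end{equation}

As $A\in\CD^{\leq0}$, left exactness says that $\varphi_\xi$ identifies $A$ with $\tau_{\leq0}V_g$.
Accordingly, a morphism $f$ of $\CA$ is called a \emph{homotopy kernel} of $g$ if it is a composite
\[
A\cong\tau_{\leq0}V_g\longrightarrow V_g\longrightarrow B.
\]
Every morphism $A\to V_g$ in $\CD(\A)$ comes from a chain map, so the homotopy kernels of $g$ are exactly the first maps of the left exact complexes ending in $g$.
We read off the following from \eqref{eq:cocone}.
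\begin{itemize}
\item Homotopy kernels depend only on the class of $g$ in $\CA$, and are compatible with isomorphisms and direct sums of arrows of $\CA$.
\item In a split exact sequence of $\CA$, the first map is a homotopy kernel of the second.
\item A homotopy kernel $f$ of $g$ is a weak kernel: in $\CA$, we have $gb=0$ if and only if $b$ factors through $f$.
\end{itemize}
A \emph{homotopy pullback} of $g\colon B\to C$ and $u\colon C'\to C$ is a square whose folding is left exact.
In other words, it is given by a homotopy kernel
\[
\begin{bsmallmatrix}u'\\ g'\end{bsmallmatrix}\colon B'\longrightarrow B\oplus C'
\qquad\text{of}\qquad
\row{g}{-u}\colon B\oplus C'\longrightarrow C.
\]
Here $B\oplus C'$ is the direct sum in $\CA$, and hence also in $\CD(\A)$.
We call $g'$, which is unique up to isomorphism in $\CA$, the \emph{pullback of $g$ along $u$}.

\begin{definition}[{\cite[Definition~4.1]{Che24a}}]
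Let $\CS$ be a class of short exact sequences that is closed under isomorphisms.
Call its members \emph{conflations}, their first maps \emph{inflations}, and their second maps \emph{deflations}.
Then $\CS$ is an \emph{exact dg structure} if:
\begin{enumerate}[leftmargin=50pt]
\item[(Ex0)] all identities are deflations;
\item[(Ex1)] a composite of two deflations is a deflation;
\item[(Ex2)] the pullback of a deflation along any morphism exists and is a deflation;
\item[\Exop] the class $\CS^{\op}=\{\xi^{\op}\mid\xi\in\CS\}$ satisfies (Ex2) in $\A^{\op}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unique}
Let $\xi,\xi'$ be $3$-term complexes with second maps $g,g'$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\xi\cong\xi'$, then $M_\xi\cong M_{\xi'}$.
\item If $\xi,\xi'$ are left exact and $g\cong g'$ as arrows of $\CA$, then $\xi\cong\xi'$.
\end{enumerate}
\end{lemma}
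\begin{proof}
In both cases we have $r_1,r_2$, invertible in $\CA$, and $s_2$ with $ds_2=g'r_1-r_2g$.
They define a quasi-isomorphism $v\colon V_g\to V_{g'}$ by $v(b,c)=(r_1b,r_2c-s_2b)$.
The other two equations in \eqref{eq:iso} say that
\[
(f'r_0,h'r_0)-v(f,h)=d(s_1,t)\quad\text{in }V_{g'}(A).
\]
For a given $r_0$, they can therefore be solved for $s_1,t$ if and only if $\varphi_{\xi'}r_0=v\varphi_\xi$ in $\CD(\A)$.
Now (1) follows from \eqref{eq:tot}.
For (2), take $r_0$ to be the isomorphism $\tau_{\leq0}v$.
\end{proof}

\begin{corollary}\label{cor:determined}
In an exact dg structure $\CS$, being a deflation depends only on the isomorphism class of an arrow of $\CA$.
A left exact complex is a conflation if and only if its second map is a deflation.
The dual statements hold for inflations and right exact complexes.
\end{corollary}
\begin{proof}
If $g$ is isomorphic in $\CA$ to a deflation, then it has a homotopy kernel.
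By Lemma~\ref{lem:unique}(2), every left exact complex ending in $g$ lies in $\CS$.
None of the four axioms was used, so the same applies to $\CS^{\op}$.
\end{proof}

From now on, morphisms between objects of $\A$ and equations between them are taken in $\CA$.

\subsection{Totalizations as modules}

For $g\colon B\to C$ we put
\[
N_g=\Cok\bigl(\CA(-,B)\to\CA(-,C)\bigr)\in\Mod\CA.
\]
Every finitely presented module is of this form.
By \eqref{eq:cocone} and connectivity, $\tau_{\geq1}V_g\cong\Sigma^{-1}N_g$.

\begin{definition}[{\cite[Definition~1.18]{Oga26}}]
The subcategory $\CC_2(\A)\sse\tr(\A)$ consists of those $M$ for which both $M$ and $M^\dagger$ are modules.
Equivalently, for every $X\in\CA$ we have $\Hom(X,\Sigma^iM)=0$ when $i\neq0$, and $\Hom(M,\Sigma^iX)=0$ when $i\neq2$.
\end{definition}

By \ref{F1} and \ref{F2}, $\CC_2(\A)$ is closed under extensions in $\Mod\CA$, and $(-)^\dagger$ is a duality between $\CC_2(\A)$ and $\CC_2(\A^{\op})$ that preserves short exact sequences.

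The next lemma is known from the theory of weight structures and silting subcategories \cite{Bon10,AI12,BV20}; we include a direct proof.
It is the only place where weak idempotent completeness enters.

\begin{lemma}\label{lem:representable}
Let $K\in\tr(\A)$. If $\Hom(X,\Sigma^iK)=0=\Hom(K,\Sigma^iX)$ for all $X\in\CA$ and $i>0$, then $K\in\CA$.
\end{lemma}
\begin{proof}
Write $\mathcal U*\mathcal W$ for the class of objects $E$ admitting a triangle $U\to E\to W\to\Sigma U$ with $U\in\mathcal U$ and $W\in\mathcal W$.
This operation is associative, and $K$ lies in a finite product of shifts of $\CA$.
For $j\geq i$, the triangles defining $\Sigma^j\CA*\Sigma^i\CA$ split by connectivity.
So we may sort and merge the factors to get
\[
K\in\Sigma^a\CA*\Sigma^{a+1}\CA*\dots*\Sigma^b\CA,\qquad a\leq0\leq b.
\]
Choose such an expression with $b-a$ minimal.

If $a<0$, the first two factors contribute an object $\Sigma^a\cone(e)$ with $e$ a morphism of $\CA$.
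The other factors lie in $\CD^{\leq-a-2}$, so $N_e\cong H^{-a}(K)=0$.
Thus $e$ is a split epimorphism, and $\cone(e)\in\Sigma\CA$.
We can then omit the first factor, against minimality.
Dually, if $b>0$, the last two factors contribute $\Sigma^{b-1}\cone(e)$ with $\Cok\CA(e,X)\cong\Hom(K,\Sigma^bX)=0$ for all $X\in\CA$.
Then $e$ is a split monomorphism, $\cone(e)\in\CA$, and we can omit the last factor.
Hence $a=b=0$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Lemmas~2.2 and~2.3]{Oga26}}]\label{prop:dictionary}
Let $g\colon B\to C$ be a morphism.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A complex $\xi$ ending in $g$ is left exact if and only if $M_\xi$ is a module. In that case $M_\xi\cong N_g$.
\item A complex $\xi$ is short exact if and only if $M_\xi\in\CC_2(\A)$.
\item If $N_g\in\CC_2(\A)$, then $g$ has a homotopy kernel, and every left exact complex ending in $g$ is short exact.
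\end{enumerate}
\end{proposition}
\begin{proof}
(1) Left exactness means that \eqref{eq:tot} is the truncation triangle of $V_g$.
If so, then $\Sigma^{-1}M_\xi\cong\tau_{\geq1}V_g\cong\Sigma^{-1}N_g$.
Conversely, if $M_\xi$ is a module, then $A\in\CD^{\leq0}$ and $\Sigma^{-1}M_\xi\in\CD^{\geq1}$, so \eqref{eq:tot} is the truncation triangle.

(2) Apply (1) to $\xi$ and $\xi^{\op}$, and use \eqref{eq:dual}.

(3) Put $K=\tau_{\leq0}V_g$. The triangle
\[
\Sigma^{-2}N_g\longrightarrow K\longrightarrow V_g\longrightarrow\Sigma^{-1}N_g
\]
shows that $K\in\tr(\A)$.
Let $X\in\CA$ and $i>0$.
The functor $\Hom(-,\Sigma^iX)$ vanishes on $\Sigma^{-2}N_g$ because $N_g\in\CC_2(\A)$.
It vanishes on $V_g$ because it vanishes on $B$ and $\Sigma^{-1}C$.
So it vanishes on $K$.
Also $\Hom(X,\Sigma^iK)=0$, as $K\in\CD^{\leq0}$.
Lemma~\ref{lem:representable} gives $K\in\CA$, so $g$ has a homotopy kernel.
The last assertion follows from (1) and (2).
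\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification of exact dg structures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A criterion for deflations}

Given $g\colon B\to C$ and $u\colon C'\to C$, let $\gen{u}\sse N_g$ be the submodule generated by the class of $u$.
Since $\CA$ is additive, every finitely generated submodule of $N_g$ has this form.

\begin{lemma}\label{lem:submodule}
We have $N_g/\gen{u}\cong N_{\row{g}{-u}}$.
If the pullback $g'$ of $g$ along $u$ exists, then $\gen{u}\cong N_{g'}$.
\end{lemma}
\begin{proof}
Both $N_g/\gen{u}$ and $N_{\row{g}{-u}}$ are the quotient of $\CA(-,C)$ by the images of $g$ and $u$.
A morphism $x\colon X\to C'$ lies in the kernel of the surjection $\CA(-,C')\to\gen{u}$ if and only if $ux=gb$ for some $b$.
As homotopy kernels are weak kernels, this happens if and only if $x$ factors through $g'$.
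\end{proof}

For the rest of this subsection, we fix an exact dg structure $\CS$.

\begin{lemma}\label{lem:cancel}
If a composite $gq$ is a deflation, then so is $g$.
\end{lemma}
\begin{proof}
We make two observations about an arbitrary morphism $g\colon B\to C$ and object $X$.

(i) \emph{$g$ is a deflation if and only if $g\oplus\id_X$ is, and likewise for inflations.}
Each of the two morphisms is a pullback of the other, along the projection $C\oplus X\to C$ or the inclusion $C\to C\oplus X$, because the foldings of the two evident squares are split exact.
So the claim follows from (Ex2), and for inflations from \Exop.

(ii) \emph{$g$ is a deflation if and only if $\row{g}{0}\colon B\oplus X\to C$ is.}
If either is a deflation, then $N_g=N_{\row{g}{0}}$ lies in $\CC_2(\A)$ by Proposition~\ref{prop:dictionary}(1),(2).
By part (3), $g$ has a homotopy kernel $f$, and then $f\oplus\id_X$ is a homotopy kernel of $\row{g}{0}$.
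The two resulting left exact complexes are short exact, again by part (3).
So Corollary~\ref{cor:determined} and (i) give
\[
g\text{ deflation}\iff f\text{ inflation}\iff f\oplus\id_X\text{ inflation}\iff\row{g}{0}\text{ deflation}.
\]

Now let $q\colon X\to B$, and suppose that $gq$ is a deflation. Factor $\row{g}{gq}$ as
\[
B\oplus X\xto{\ \id_B\oplus gq\ }B\oplus C\xto{\ \row{g}{\id_C}\ }C.
\]
The first arrow is a deflation by (i).
The second is isomorphic to $\row{\id_C}{0}\colon C\oplus B\to C$, which is a deflation by (Ex0) and (ii).
By (Ex1), $\row{g}{gq}$ is a deflation.
It is isomorphic to $\row{g}{0}$, since $\row{g}{gq}=\row{g}{0}\begin{bsmallmatrix}\id&q\\0&\id\end{bsmallmatrix}$.
Hence $g$ is a deflation by (ii).
\end{proof}

A module $M$ is \emph{effaceable} if for every $C\in\CA$ and $m\in M(C)$ there is a deflation $e\colon B\to C$ with $M(e)(m)=0$.
Submodules and quotients of effaceable modules are clearly effaceable.
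So are extensions, by (Ex1): one deflation moves a given element into the submodule, and a second one kills it.
Thus the effaceable modules form a Serre subcategory of $\Mod\CA$.

\begin{proposition}\label{prop:criterion}
A morphism $g\colon B\to C$ is a deflation if and only if $N_g$ is effaceable.
\end{proposition}
\begin{proof}
Let $g$ be a deflation.
The class in $N_g$ of a morphism $u\colon C'\to C$ is killed by the pullback of $g$ along $u$, which is a deflation.
Conversely, if $N_g$ is effaceable, then some deflation $e$ kills the class of $\id_C$.
This means that $e=gq$ for some $q$, and Lemma~\ref{lem:cancel} applies.
\end{proof}

\subsection{Proof of the classification}

For a subcategory $\CM\sse\CC_2(\A)$, let $\CM^\dagger\sse\CC_2(\A^{\op})$ be its essential image under $(-)^\dagger$, and let $\CS_\CM$ be the class of $3$-term complexes $\xi$ with $M_\xi\in\CM$.
For a class $\CS$ of short exact sequences, let $\CM_\CS\sse\CC_2(\A)$ consist of the objects isomorphic to $M_\xi$ for some $\xi\in\CS$.

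\begin{definition}[{\cite[Definition~2.11]{Oga26}}]
A subcategory $\CM\sse\CC_2(\A)$ is \emph{bi-Serre} if $\CM$ and $\CM^\dagger$ are Serre subcategories of $\coh\CA$ and $\coh\CA^{\op}$ respectively.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\A$ be a connective additive dg category with $H^0(\A)$ weakly idempotent complete.
Then $\CS\mapsto\CM_\CS$ and $\CM\mapsto\CS_\CM$ are mutually inverse, inclusion-preserving bijections between:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the exact dg structures on $\A$;
\item the bi-Serre subcategories of $\CC_2(\A)$.
\end{enumerate}
\end{theorem}

We first check that each assignment takes values in the stated class.

\begin{lemma}\label{lem:a_to_b}
If $\CS$ is an exact dg structure, then $\CM=\CM_\CS$ is bi-Serre.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:dictionary}(1), $\CM$ consists of the modules $N_g$ with $g$ a deflation.
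By Proposition~\ref{prop:criterion}, these are the finitely presented effaceable modules.
By (Ex2) and Lemma~\ref{lem:submodule}, $\CM$ is closed under finitely generated submodules, so its objects are coherent.
Hence $\CM$ consists of the effaceable objects of $\coh\CA$, and these form a Serre subcategory.

By \eqref{eq:dual}, $\CM^\dagger$ consists of the modules $N_{f^{\op}}$ with $f$ an inflation.
By \Exop{} and Lemma~\ref{lem:submodule} for $\A^{\op}$, it is closed under finitely generated submodules.
So it lies in $\coh\CA^{\op}$ and is closed under subobjects there.
It is closed under extensions, because an extension of two of its objects lies in $\CC_2(\A^{\op})$ and dualizes to an extension of two objects of $\CM$.
Finally, every morphism of $\CM^\dagger$ is isomorphic to $\alpha^\dagger$ for a morphism $\alpha$ of $\CM$.
The kernel, image and cokernel of $\alpha$ lie in $\CM$.
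Dualizing the two short exact sequences they form gives $\Cok(\alpha^\dagger)\cong(\operatorname{Ker}\alpha)^\dagger\in\CM^\dagger$.
Applied to the inclusion of a subobject, this shows that $\CM^\dagger$ is closed under quotients in $\coh\CA^{\op}$.
\end{proof}

\begin{lemma}\label{lem:b_to_a}
If $\CM$ is bi-Serre, then $\CS_\CM$ is an exact dg structure.
\end{lemma}
\begin{proof}
The class $\CS_\CM$ is closed under isomorphisms by Lemma~\ref{lem:unique}(1).
By Proposition~\ref{prop:dictionary}, it consists of short exact sequences, and its deflations are exactly the morphisms $g$ with $N_g\in\CM$.
By \ref{F3}, $\CM$ contains the finitely generated submodules of its objects and the quotients by them.

(Ex0): We have $N_{\id}=0\in\CM$.

(Ex1): Let $q\colon B'\to B$ and $g\colon B\to C$ be deflations, and let $f$ be a homotopy kernel of $g$.
Composition with $g$ induces an exact sequence $N_q\to N_{gq}\to N_g\to0$.
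We have $gb=gqx$ if and only if $b-qx$ factors through $f$, so the first map has kernel $\gen{f}$.
Thus $N_{gq}$ is an extension of $N_g$ by $N_q/\gen{f}$, and lies in $\CM$.

(Ex2): Let $g\colon B\to C$ be a deflation and $u\colon C'\to C$ a morphism.
By Lemma~\ref{lem:submodule}, $N_{\row{g}{-u}}\cong N_g/\gen{u}$ lies in $\CM\sse\CC_2(\A)$.
So $\row{g}{-u}$ has a homotopy kernel by Proposition~\ref{prop:dictionary}(3), which means that the pullback $g'$ exists.
It is a deflation because $N_{g'}\cong\gen{u}\in\CM$.

\Exop: By \eqref{eq:dual} we have $(\CS_\CM)^{\op}=\CS_{\CM^\dagger}$.
Apply the preceding argument to the bi-Serre subcategory $\CM^\dagger$ of $\CC_2(\A^{\op})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two assignments are well defined by Lemmas~\ref{lem:a_to_b} and~\ref{lem:b_to_a}.
By definition they preserve inclusions and satisfy $\CS\sse\CS_{\CM_\CS}$ and $\CM_{\CS_\CM}\sse\CM$.

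Let $\xi\in\CS_{\CM_\CS}$ have second map $g$.
Then $\xi$ is left exact and $N_g\cong M_\xi\in\CM_\CS$ is effaceable.
So $g$ is a deflation of $\CS$ by Proposition~\ref{prop:criterion}, and $\xi\in\CS$ by Corollary~\ref{cor:determined}.

Let $M\in\CM$.
Being coherent, $M$ is isomorphic to some $N_g$.
Proposition~\ref{prop:dictionary} provides a complex $\xi$ with $M_\xi\cong N_g$, so $M\in\CM_{\CS_\CM}$.
\end{proof}

\subsection{The lattice structure}

For completeness we recall how the theorem yields \cite[Proposition~2.18]{Oga26}, and with it, under our assumptions, Chen's greatest exact dg structure \cite[Theorem~7.10]{Che23}.
The argument is Ogawa's.

\begin{corollary}
The exact dg structures on $\A$ form a complete lattice. In particular, there is a greatest one.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to find a join for every family $(\CM_j)$ of bi-Serre subcategories.
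Let $\CF$ consist of the modules having a finite filtration with factors in $\bigcup_j\CM_j$.
It is contained in $\coh\CA$ and in $\CC_2(\A)$, as both are closed under extensions.
Subobjects and quotients in $\coh\CA$ inherit such filtrations, so $\CF$ is a Serre subcategory.
Since $(-)^\dagger$ preserves short exact sequences, $\CF^\dagger$ arises in the same way from $(\CM_j^\dagger)$, and is Serre as well.
Thus $\CF$ is the smallest bi-Serre subcategory containing every $\CM_j$.
\end{proof}

\end{document}
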